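\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\OP}{\operatorname}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cl}{cl}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Universality of the autonomous metric]{Flats of infinite rank and universality of the autonomous metric on groups of Hamiltonian diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact connected oriented surface with an area form. We construct an injective homomorphism $\B Z^\infty\to\Ham(\Sigma)$ which is bi-Lipschitz for the supremum norm on $\B Z^\infty$ and for both the autonomous and the entropy metric on $\Ham(\Sigma)$. We also embed $\B Z^m$ with its word metric, with constants depending neither on $m$ nor on $\Sigma$. The main tool is a family of quasi-morphisms on mapping class groups which vanish on all Dehn twists and whose defects grow only linearly in the number of marked points.

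As an application, every separable metric space embeds quasi-isometrically into $\Ham(\Sigma)$ with either metric. For closed $\Sigma$ this determines all the metric spaces which admit such an embedding.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, with an area form of total area one. Write $\Diff(\Sigma,\area)$ for the group of smooth diffeomorphisms which preserve this form and are the identity near $\partial\Sigma$. Write $\Ham(\Sigma)$ for the subgroup of time-one maps of Hamiltonians compactly supported in the interior.

Brandenbursky \cite[Theorem 3]{Br} proved that if $\Sigma$ is closed of genus $g>1$, then $\Ham(\Sigma)$ with the autonomous metric contains a bi-Lipschitz embedded subgroup $\B Z^m$ for each $m$. The same was shown for the disc by Brandenbursky and K\k{e}dra \cite{BK}. For the smaller entropy metric, such subgroups were found by Brandenbursky and Marcinkowski \cite{BM} on the disc and by Brandenbursky and Shelukhin \cite{BS} on the sphere. In all these results the rank is finite, and no bound on the bi-Lipschitz constants is obtained as $m$ grows.

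In this paper we treat all surfaces at once, make the constants absolute, and construct a bi-Lipschitz embedded free abelian group of infinite rank. This is Theorem \ref{T:main}, our main theorem. It implies that the autonomous and entropy metrics contain every separable metric space up to quasi-isometry.

\subsection{Quasi-morphisms of linear defect and their averages}

The \emph{defect} of a real function $\psi$ on a group is
$$D_\psi:=\sup_{f,h}|\psi(fh)-\psi(f)-\psi(h)|.$$
One calls $\psi$ a \emph{quasi-morphism} if $D_\psi<\infty$, and \emph{homogeneous} if it is a homomorphism on each cyclic subgroup. We use the following facts freely, see \cite[Chapter 2]{Cal}. The homogenization $\lim_p\psi(f^p)/p$ has defect at most $2D_\psi$. A homogeneous quasi-morphism $\psi$ is invariant under conjugation, additive on commuting elements, and bounded in absolute value by $D_\psi$ on commutators $[u,v]=uvu^{-1}v^{-1}$.

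Let $\hS$ be the closed surface obtained by capping the boundary circles of $\Sigma$ with discs, and let $g$ be its genus. Let $X_n$ be the space of ordered $n$-tuples of distinct points of $\hS$. Fix $z\in X_n$, and let $\Gamma_n$ be the pure mapping class group of $(\hS,z)$. The positive Dehn twist about a curve $a$ is denoted by $t_a$. We shall use the word
\begin{equation}\label{eq:w}
w(\alpha,\beta):=[\alpha^3\beta^3\alpha^3,\ \beta^3\alpha^{-3}]=\alpha^3\beta^3\alpha^3\beta^3\alpha^{-6}\beta^{-6}.
\end{equation}
A \emph{Venn pair} is a pair $(a,b)$ of simple closed curves which lie in an embedded disc and cross transversally in exactly two points. It cuts $\hS$ into four \emph{regions}, three inner ones and an outer one.

\begin{thm}\label{T:MCG}
For every $n\geq5$ there is a homogeneous quasi-morphism $\varphi_n\colon\Gamma_n\to\B R$ such that:
\begin{enumerate}
\item $\varphi_n$ vanishes on all Dehn twists;
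\item $D_{\varphi_n}\leq 32(2g+n-1)$;
\item if $(a,b)$ is a Venn pair missing $z$, then $\varphi_n(w(t_a,t_b))$ equals $2$ when each of its four regions contains a point of $z$, and equals $0$ otherwise.
\end{enumerate}
\end{thm}

\begin{rem}
Non-trivial quasi-morphisms vanishing on Dehn twists go back to Bestvina and Fujiwara \cite{BF}. What we need is the combination of (2) and (3). Linear growth in $n$ is the least that (3) allows: there are $\lfloor (n-1)/3\rfloor$ Venn pairs in disjoint discs, each contributing $2$, and the product of the corresponding words is a single commutator.

Our construction is in the tradition of quasi-morphisms derived from signatures \cite{GG,CHH,CMS}. It uses the classical Hermitian forms of cyclic covers, see \cite{McM}. The evaluation of signature cocycles on relations between Dehn twists appears in \cite{EN}. The new step is to average over all characters of orders two and three, and to cancel the two averages against each other.
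\end{rem}

We integrate $\varphi_n$ over $X_n$ by the method of Gambaudo and Ghys \cite{GG}, in the form given to it in \cite{BM}. A diffeomorphism made of about $n$ small pieces then has a value comparable to the defect. This leads to the next statement, in which the lower bound does not depend on the shape of the open set.

\begin{thm}\label{T:average}
Let $r\geq1$ be an integer, let $\eta>0$, and let $\Omega$ be an open subset of the interior of $\Sigma$ with $\area(\Omega)>\frac1{6r}$. Then there are $u,v\in\Ham(\Sigma)$, supported in a compact subset of $\Omega$ of area less than $\eta$, and a homogeneous quasi-morphism $\Psi$ on $\Diff(\Sigma,\area)$, vanishing on all diffeomorphisms of zero topological entropy, such that
$$D_\Psi\leq1\qquad\text{and}\qquad\Psi([u,v])\geq\frac1{2624\,r}.$$
\end{thm}

\subsection{Applications}

\subsubsection{Autonomous and entropy metrics}

An element of $\Ham(\Sigma)$ is \emph{autonomous} if it is the time-one map of a time-independent Hamiltonian. Such elements generate $\Ham(\Sigma)$, and $\|f\|_{\Aut}$ is the least number of them with product $f$. Allowing all elements of $\Ham(\Sigma)$ of zero topological entropy as factors gives the entropy norm $\|f\|_{\Ent}$ of \cite{BM}. Flows on surfaces have zero entropy \cite{Young}, so $\|f\|_{\Ent}\leq\|f\|_{\Aut}$. The associated bi-invariant metrics are $\B d_{\Aut}$ and $\B d_{\Ent}$.

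Let $\B Z^\infty$ be the group of finitely supported integer sequences, with the norm $|d|_\infty=\max_j|d_j|$.

\begin{thm}\label{T:main}
Let $\Sigma$ be any compact connected oriented surface.

\textbf{1.} There is an injective homomorphism $T\colon\B Z^\infty\to\Ham(\Sigma)$ such that for all $d\in\B Z^\infty$
$$\tfrac1{3000}\,|d|_\infty\leq\|T(d)\|_{\Ent}\leq\|T(d)\|_{\Aut}\leq6\,|d|_\infty.$$

\textbf{2.} Let $m\geq1$ and let $|\cdot|$ be any norm on $\B R^m$ with $|d|\geq1$ for all non-zero $d\in\B Z^m$. There is an injective homomorphism $T'\colon\B Z^m\to\Ham(\Sigma)$ such that for all $d\in\B Z^m$
$$\tfrac1{6000}\,|d|\leq\|T'(d)\|_{\Ent}\leq\|T'(d)\|_{\Aut}\leq12\,|d|.$$
\end{thm}

\textbf{Remarks.}
\begin{enumerate}
\item The $\ell^1$-norm in part \textbf{2} gives the embeddings of \cite{Br,BK,BM,BS} quoted above, now with absolute constants. The torus is included; unboundedness of the two metrics in that case is due to \cite{BKS,BM}. We have not tried to optimize the constants.
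\item The lower bounds remain valid if the factors are arbitrary entropy-zero elements of $\Diff(\Sigma,\area)$.
\item Flats of every finite rank for many other conjugation-invariant generating sets are obtained in \cite{CDGPW}. For the Hofer metric, infinite-dimensional flats were constructed by Usher \cite{Usher} using Floer theory.
\end{enumerate}

\subsubsection{Universality}

A subset of a metric space is \emph{coarsely dense} if all points lie within a uniformly bounded distance of it.

\begin{thm}\label{T:universal}
\textbf{1.} For every separable metric space $(M,\rho)$ there is a map $F\colon M\to\Ham(\Sigma)$ such that for all $x,y\in M$
$$\frac{2\rho(x,y)-1}{3000}\leq\B d_{\Ent}(Fx,Fy)\leq\B d_{\Aut}(Fx,Fy)\leq24\rho(x,y)+6.$$

\textbf{2.} Let $\Sigma$ be closed, and let $\B d$ be $\B d_{\Aut}$ or $\B d_{\Ent}$. A metric space embeds quasi-isometrically into $(\Ham(\Sigma),\B d)$ if and only if it has a countable coarsely dense subset.
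\end{thm}

In particular, the vertex set of every countable connected graph embeds into $\Ham(\Sigma)$ with absolute bi-Lipschitz constants. Also, neither metric embeds coarsely into a Hilbert space or any reflexive Banach space, because $c_0$ does not \cite{Kal}. Universality of this kind was found by Mann and Rosendal \cite{MR} for certain homeomorphism groups, with a metric which is not bi-invariant.

\section{Proofs}

\subsection{Bounded classes}

All groups in this subsection are discrete, and bounded cohomology has real coefficients. We need two standard facts, see \cite{Fri}. First, restriction to a subgroup of finite index is injective; if the subgroup is normal, it is an isometry onto the conjugation-invariant classes. Second, an epimorphism with amenable kernel induces an isomorphism.

Let $\xi\in H^2_b(G)$. A normalized bounded cocycle representing $\xi$ defines a central extension $E=\B R\times G$ of $G$, on which the first coordinate is a quasi-morphism. Its homogenization $\tau$ is the identity on the central subgroup $\B R$. Up to isomorphism the pair $(E,\tau)$ depends only on $\xi$, and hence $D_\tau\leq2\|\xi\|$.

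Every $h\in G$ has a unique lift $\widehat h\in E$ with $\tau(\widehat h)=0$. By uniqueness, the map $h\mapsto\widehat h$ respects powers and conjugation. Thus commuting elements have commuting lifts, and the map is a homomorphism on every abelian subgroup. Put
$$\xi[h_1,\ldots,h_k]:=\tau(\widehat h_1\cdots\widehat h_k).$$
This number is linear in $\xi$, natural under homomorphisms, and invariant under cyclic permutations of the $h_i$. If $h_1h_2h_3=1$, then $\xi[h_1,h_2,h_3]=\xi[h_1,h_2]$.

Let $V$ be a finite-dimensional complex vector space with a non-degenerate Hermitian form. Its maximal negative subspaces form the Hermitian symmetric space of $\OP U(V)$. Normalize the metric so that its minimal holomorphic sectional curvature is $-1$. The integral of the K\"ahler form over geodesic triangles, divided by $2\pi$, defines the \emph{bounded K\"ahler class} $\kappa_V\in H^2_b(\OP{PU}(V))$. We use the same symbol for its pull-back to $\OP U(V)$.

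The class $\kappa_V$ is natural under isometries and is zero if $V$ is definite. In signature $(1,1)$ it is the real bounded Euler class of the action on the boundary circle. By Domic and Toledo \cite{DT} the integral over a triangle is bounded by $\pi$ times the rank of the symmetric space, so
\begin{equation}\label{eq:DT}
\|\kappa_V\|\leq\tfrac14\dim V.
\end{equation}

\begin{lem}\label{L:linear}
Let $W\subset V$ be a subspace, let $R=W\cap W^\perp$, and let $H$ be the group of all $h\in\OP U(V)$ with $(h-1)V\subset W$. Then $\kappa_V|_H$ is the pull-back of $\kappa_{W/R}$ under the natural map $\pi\colon H\to\OP U(W/R)$.
\end{lem}

\begin{proof}
Write $W=W_0\oplus R$. Then $W_0$ is non-degenerate, and the subgroup $\OP U(W_0)\subset H$, acting trivially on $W_0^\perp$, splits $\pi$. Elements of $H$ act trivially on $V/W$, hence by duality on $W^\perp\supset R$. So $\ker\pi$ acts trivially on $R$, $W/R$ and $V/W$, and is nilpotent. Therefore $\pi^*$ is an isomorphism on $H^2_b$, whose inverse is restriction to $\OP U(W_0)$. Adding a fixed maximal negative subspace of $W_0^\perp$ gives an equivariant totally geodesic embedding of the symmetric space of $W_0$ into that of $V$, which preserves the K\"ahler forms. Hence $\kappa_V$ restricts to $\kappa_{W_0}$.
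\end{proof}

Next we record two computations in $\OP{PSL}_2(\B R)$. Identify $t\in\B R/\B Z$ with the line through $(\cos\pi t,-\sin\pi t)$, and let $e$ be the real bounded Euler class of the action on this circle. Thus $e[h_1,\ldots,h_k]$ is the translation number of a product of lifts of the $h_i$ to $\B R$, minus the sum of the translation numbers of these lifts. Set
$$U_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad L_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.$$

\begin{lem}\label{L:SL2}
We have $e[U_2,L_2]=1$ and $e[U_{\sqrt3},L_{\sqrt3}]=\frac23$. For $s\geq2$ we have $e[U_s,L_s,U_s,L_s,U_{-2s},L_{-2s}]=1$.
\end{lem}

\begin{proof}
Let $\widetilde U_s$ and $\widetilde L_s$ be the lifts fixing $\B Z$ and $\B Z+\frac12$ respectively. They move all other points to the right if $s>0$ and to the left if $s<0$. For $0\leq s\leq2$ the translation number $\theta(s)$ of $\widetilde U_s\widetilde L_s$ is continuous and non-negative, $\theta(0)=0$, and
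$$2\cos\pi\theta(s)=\OP{tr}(U_sL_s)=2-s^2.$$
This gives the first two values.

For $|s|\geq2$ the matrix $U_s$ maps the cone $\{|x|\leq|y|\}$ into the cone $\{|y|\leq|x|\}$, and $L_s$ maps the second cone into the first. Let $I_k=[\frac k2-\frac14,\frac k2+\frac14]$. It follows that $I_k$ is mapped into $I_{k+\OP{sign}s}$ by $\widetilde U_s$ if $k$ is odd, and by $\widetilde L_s$ if $k$ is even. So the product of the six lifts maps $I_0$ into $I_2=I_0+1$, and has translation number $1$.
\end{proof}

\subsection{Twisted homology of surfaces}

Let $S$ be a compact connected oriented surface with non-empty boundary, and let $\Mod(S)$ be its mapping class group relative to the boundary. Let $\Mod'(S)$ be the kernel of the action on $H^1(S;\B Z/6)$.

For $q\in\{1,2,3\}$ and $\chi\in H^1(S;\B Z/q)$, let $\cL_\chi$ be the unitary local system of rank one with holonomy $\exp(2\pi i\chi/q)$. The space $H_1(S;\cL_\chi)$ has dimension at most the Betti number $b_1(S)$. It carries the skew-Hermitian intersection form $\langle\cdot,\cdot\rangle$, linear in the first variable, which is preserved by inclusions of surfaces. Let $V_\chi$ be its quotient by the radical.

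A diffeomorphism $\gamma$ is covered by an isomorphism $\cL_\chi\to\cL_{\gamma\chi}$, unique up to a unit scalar. So it induces an isometry $V_\chi\to V_{\gamma\chi}$, defined up to such a scalar. Twists about boundary components act as scalars.

If $\chi(a)=0$ for a simple closed curve $a$, then a unit flat section over $a$ defines a twisted cycle $\B a$. In this case $t_a$ acts by the Picard--Lefschetz formula
\begin{equation}\label{eq:PL}
x\mapsto x+\langle x,\B a\rangle\B a;
\end{equation}
this fixes our sign convention for the form. We turn skew-Hermitian forms into Hermitian ones by multiplying by $\pm i$. This sign is chosen once and for all so that the K\"ahler class of $\B C^2$ with
\begin{equation}\label{eq:std}
\langle e_1,e_1\rangle=\langle e_2,e_2\rangle=0,\qquad\langle e_2,e_1\rangle>0,
\end{equation}
whose projective unitary group is $\OP{PSL}_2(\B R)$, is $e$ rather than $-e$.

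Let $\kappa_\chi$ be the pull-back of $\kappa_{V_\chi}$ to the stabilizer of $\chi$ in $\Mod(S)$. All these classes are defined on $\Mod'(S)$, and conjugation by $\Mod(S)$ permutes them. Hence their arithmetic mean over $\chi\in H^1(S;\B Z/q)$ is the restriction of a unique class $\xi_q\in H^2_b(\Mod(S))$. We define
\begin{equation}\label{eq:xi}
\xi:=32\,\xi_2-27\,\xi_3-5\,\xi_1.
\end{equation}
By \eqref{eq:DT} we have $\|\xi\|\leq16\,b_1(S)$.

\begin{lem}\label{L:local}
Let $Y$ be a compact connected subsurface in the interior of $S$. There is a subgroup of finite index in $\Mod(Y)$ on which the pull-back of $\kappa_\chi$ equals $\kappa_{\chi|Y}$ for all $q$ and $\chi$.
\end{lem}

\begin{proof}
Let $Q$ consist of one point on each component of $\partial Y$, and take the kernel of the action on $H_1(Y,Q;\B Z/6)$. An element $\gamma$ of this kernel preserves parallel transport along all paths with ends in $Q$. So it has a unique lift to $\cL_\chi|_Y$ which is the identity over $\partial Y$. Extend this lift by the identity over $S\setminus Y$. We obtain a unitary action on $V_\chi$ with $(\gamma-1)V_\chi\subset W$, where $W$ is the image of $H_1(Y;\cL_\chi)$. The map $H_1(Y;\cL_\chi)\to W$ is onto, equivariant and preserves the forms. It therefore identifies $W/(W\cap W^\perp)$ with $V_{\chi|Y}$, and Lemma \ref{L:linear} applies.
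\end{proof}

\begin{lem}\label{L:torus}
If $Y\subset S$ is a one-holed torus, then $\xi$ pulls back to zero on $\Mod(Y)$.
\end{lem}

\begin{proof}
If $\chi|Y\neq0$, then the local system extends to a non-trivial one on the closed torus, whose homology vanishes. Hence $V_{\chi|Y}=0$. The restriction map on $H^1(\,\cdot\,;\B Z/q)$ is onto, so a proportion $q^{-2}$ of the characters vanish on $Y$. By Lemma \ref{L:local}, the pull-back of $\xi_q$ is $q^{-2}$ times that of $\xi_1$ on a subgroup of finite index, hence on all of $\Mod(Y)$. Finally, $\frac{32}4-\frac{27}9-5=0$.
\end{proof}

Now let $Y$ be a four-holed sphere. Let $a,b,c\subset Y$ be the curves of a lantern relation: they meet pairwise in two points, they realize the three partitions of the boundary circles into pairs, and $t_at_bt_c$ is the product of the four boundary twists. The group $\Mod(Y)$ fixes every $\chi\in H^1(Y;\B Z/q)$. Let $\nu(\chi)$ be the number of boundary circles on which $\chi\neq0$, minus the number of curves among $a,b,c$ on which $\chi\neq0$. For a class $\zeta$ we abbreviate
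$$\zeta[w]:=\zeta[t_a^3,t_b^3,t_a^3,t_b^3,t_a^{-6},t_b^{-6}].$$

\begin{lem}\label{L:sphere}
Let $\chi\in H^1(Y;\B Z/q)$.
\begin{enumerate}
\item If $\chi$ vanishes on some boundary circle, then $\kappa_\chi=0$.
\item $\kappa_\chi[t_a,t_b,t_c]$ equals $\frac14\nu(\chi)$ if $q=2$, and $\frac29\nu(\chi)$ if $q=3$.
\item $\kappa_\chi[w]=1$ if $\chi\neq0$ and $\chi(a)=\chi(b)=0$. Otherwise $\kappa_\chi[w]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1.} Suppose that $\chi$ vanishes on a boundary circle. If $\chi=0$, the form is zero since $Y$ is planar. If $\chi\neq0$, cap off that circle. The form then factors through the twisted homology of a pair of pants, which is one-dimensional. In both cases $\kappa_\chi=0$, which proves (1).

Up to sign and order, the values of $\chi$ on $a,b,c$ are its values on the other three boundary circles, and the latter sum to zero. So $\nu(\chi)=0$, and $\chi(a)=\chi(b)=0$ forces $\chi=0$. This proves (2) and (3) in this case.

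\textbf{Case 2.} Suppose that all four boundary values are non-zero. Then $H_1(Y;\cL_\chi)$ is two-dimensional. If $q=2$, then $\chi$ vanishes on $a,b,c$ and $\nu(\chi)=4$. If $q=3$, then the boundary values are $1,1,2,2$ in some order, $\chi$ vanishes on exactly two of $a,b,c$, and $\nu(\chi)=3$.

Assume first that $\chi(a)=\chi(b)=0$. The two points of $a\cap b$ have opposite signs. A loop formed by an arc of $a$ and an arc of $b$ between them is parallel to a boundary circle. Hence
$$|\langle\B b,\B a\rangle|=s:=|1-\exp(2\pi i/q)|,$$
where $s=2$ for $q=2$ and $s=\sqrt3$ for $q=3$. Multiply $\B b$ by a unit scalar so that $\langle\B b,\B a\rangle=s$. Then $\B a,\B b$ is a basis as in \eqref{eq:std}, and by \eqref{eq:PL} the twists $t_a,t_b$ act as $U_s,L_s$. The product $t_at_bt_c$ is trivial in $\OP{PU}(V_\chi)$. So by Lemma \ref{L:SL2}
$$\kappa_\chi[t_a,t_b,t_c]=e[U_s,L_s]=\begin{cases}1&\text{for }q=2,\\ \frac23&\text{for }q=3,\end{cases}$$
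as claimed in (2). The same lemma, with the parameter $3s$, gives $\kappa_\chi[w]=1$.

It remains to consider $q=3$ with $\chi(a)\neq0$ or $\chi(b)\neq0$. A cyclic permutation of $a,b,c$ reduces (2) to the computation just made. The matrix $U_{\sqrt3}L_{\sqrt3}$ has trace $-1$, hence order three. So the twist about the curve on which $\chi\neq0$ has order three in $\OP{PU}(V_\chi)$. The six entries of $\kappa_\chi[w]$ then map into one cyclic group, and $\kappa_\chi[w]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:MCG}}

Let $S$ be the complement in $\hS$ of $n$ small open discs around the points of $z$. Then $b_1(S)=2g+n-1$. We use Luo's form \cite{Luo} of the Gervais presentation. It states that $\Mod(S)$ is generated by the Dehn twists about all isotopy classes of simple closed curves, with the following defining relations:
\begin{itemize}
\item[(I)] $t_a=1$ if $a$ is null-homotopic;
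\item[(II)] $t_at_b=t_bt_a$ if $a$ and $b$ are disjoint;
\item[(III)] $t_{t_a(b)}=t_at_bt_a^{-1}$ if $a$ and $b$ meet once;
\item[(IV)] the lantern relation in a regular neighborhood of $a\cup b$, if $a$ and $b$ have geometric intersection number two and algebraic intersection number zero;
\item[(V)] $(t_at_bt_a)^4=t_{\partial Y}$ if $a$ and $b$ meet once and $Y$ is a regular neighborhood of $a\cup b$.
\end{itemize}

Let $(E,\tau)$ be the extension associated with the class $\xi$ of \eqref{eq:xi}. We claim that the lifts $\widehat t_a\in E$ satisfy the same relations. For (I)--(III) this holds because $h\mapsto\widehat h$ respects the identity and conjugation. In (IV) and (V) the two lifted sides lie over the same element, so it suffices to compare their values under $\tau$. On the side consisting of boundary twists this value is zero, since these twists commute. In (V) the other side has value zero by Lemma \ref{L:torus}.

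For (IV) we must show that $\xi[t_a,t_b,t_c]=0$. A simple closed curve in $S$ is either null-homologous, or is crossed exactly once by some closed curve or proper arc. In the first case every $\chi$ vanishes on it. In the second case a proportion $1-\frac1q$ of the characters $\chi\in H^1(S;\B Z/q)$ are non-zero on it. Hence the mean of $\nu(\chi|Y)$ is $(1-\frac1q)k$, for an integer $k$ which does not depend on $q$. By Lemmas \ref{L:local} and \ref{L:sphere}, the class $\xi_1$ vanishes on $\Mod(Y)$ and
$$\xi[t_a,t_b,t_c]=32\cdot\tfrac14\cdot\tfrac12\,k-27\cdot\tfrac29\cdot\tfrac23\,k=0.$$
This proves the claim.

Thus $t_a\mapsto\widehat t_a$ extends to a homomorphism $\Mod(S)\to E$. Its composition with $\tau$ is a homogeneous quasi-morphism which vanishes on all Dehn twists and has defect at most $2\|\xi\|\leq32(2g+n-1)$. The group $\Gamma_n$ is the quotient of $\Mod(S)$ by the central subgroup generated by the boundary twists. So this quasi-morphism descends to a quasi-morphism $\varphi_n$ on $\Gamma_n$ satisfying (1) and (2).

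Let $(a,b)$ be a Venn pair, which we may take to lie in $S$. A regular neighborhood $Y$ of $a\cup b$ is a four-holed sphere, and by construction $\varphi_n(w(t_a,t_b))=\xi[w]$. If some region contains no point of $z$, then a boundary circle of $Y$ is null-homologous in $S$, and $\xi[w]=0$ by Lemma \ref{L:sphere}(1).

Otherwise the restriction $H^1(S;\B Z/q)\to H^1(Y;\B Z/q)$ is onto, because the values of a character on the circles of $\partial S$ may be prescribed subject only to having sum zero. Among the $q^3$ characters of $Y$, exactly $q-1$ are non-zero and vanish on $a$ and $b$. By Lemma \ref{L:sphere}(3),
$$\xi[w]=32\cdot\tfrac18-27\cdot\tfrac2{27}=2.$$
This proves (3). \qed

\subsection{Mapping classes traced by entropy-zero diffeomorphisms}

Fix $n\geq5$, and write $\varphi=\varphi_n$ and $D=D_{\varphi_n}$. We extend elements of $\Diff(\Sigma,\area)$ to $\hS$ by the identity, which does not change their entropy. They preserve the probability measure $\mu$ on $X_n$ given by choosing $n$ points of $\Sigma$ independently according to area.

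Let $\mathcal D$ be the group of orientation-preserving diffeomorphisms of $\hS$, and let $\mathcal D_z^0$ be the identity component of the stabilizer of $z$. Evaluation at $z$ makes $\widetilde X_n:=\mathcal D/\mathcal D_z^0$ a principal $\Gamma_n$-covering of $X_n$, possibly disconnected. A Borel section $\sigma(x)=[h_x]$ defines
$$\gamma(f,x):=[h_{f(x)}^{-1}\circ f\circ h_x]\in\Gamma_n,\qquad\text{with}\quad\gamma(fh,x)=\gamma(f,h(x))\,\gamma(h,x).$$

We choose $\sigma$ with the help of a compactification, compare \cite{BMS}. The space $X_n$ is the interior of a compact manifold with corners $\overline X_n$, to which the action of every diffeomorphism of $\hS$ extends continuously \cite{Sinha}. The covering, and the action of each $f$ on it, extend over $\overline X_n$. Cover $\overline X_n$ by finitely many compact sets, each carrying a continuous section. Refine this cover to a finite Borel partition, and let $\sigma$ be given by these sections on the pieces.

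The image of $\sigma$ lies in a compact set $K$, and $f(K)$ meets only finitely many translates of $K$ under $\Gamma_n$. Hence $\gamma(f,\cdot)$ takes finitely many values for each $f$.

The functions $x\mapsto\varphi(\gamma(f^p,x))+D$ form a subadditive sequence over $f$, bounded in absolute value by a constant times $p$. By Kingman's theorem the bounded function
$$\lambda_f(x):=\lim_{p\to\infty}\frac{\varphi(\gamma(f^p,x))}p$$
is defined almost everywhere. For a Borel set $Z\subset X_n$ put
$$\Phi_Z(f):=\int_Z\lambda_f\,d\mu.$$
On the group of those $f$ which preserve $Z$, the cocycle identity shows that $\int_Z\varphi(\gamma(f,x))\,d\mu$ is a quasi-morphism of defect at most $D\mu(Z)$. By dominated convergence its homogenization is $\Phi_Z$. So on this group
\begin{equation}\label{eq:defect}
D_{\Phi_Z}\leq2D\mu(Z).
\end{equation}

We now adapt the entropy argument of \cite{BM}, with the pants graph in place of the curve graph. Fix a complete marking $\mathcal M$ of $\hS\setminus z$, that is, a pants decomposition $P$ together with transversal curves. Let $\iota$ denote the total geometric intersection number of two finite families of curves.

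\begin{lem}\label{L:log}
There is a constant $C$ such that for all $\gamma\in\Gamma_n$
$$|\varphi(\gamma)|\leq C\log\big(2+\iota(\mathcal M,\gamma\mathcal M)\big).$$
\end{lem}

\begin{proof}
An element which preserves a pants decomposition has a power that is a product of commuting Dehn twists and their inverses. So $\varphi$ vanishes on all vertex stabilizers of the pants graph. This graph is connected and has finitely many orbits of vertices and edges. Choose representatives $P=P_1,\ldots,P_l$ of the vertex orbits, and a finite set $J\subset\Gamma_n$ such that each oriented edge is a translate of some $(P_i,\delta P_j)$ with $\delta\in J$.

If $\gamma'P_i$ and $\gamma''P_j$ are adjacent, then $\gamma'^{-1}\gamma''\in\OP{Stab}(P_i)\,J\,\OP{Stab}(P_j)$. Hence $|\varphi(\gamma')-\varphi(\gamma'')|\leq3D+\max_J|\varphi|$. It follows that $|\varphi(\gamma)|$ is at most a constant times the distance from $P$ to $\gamma P$ in the pants graph.

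By Masur and Minsky \cite[Theorem 6.12 and Section 8]{MM}, this distance is comparable, up to additive and multiplicative constants, to the sum of those non-annular subsurface distances $d_Y(P,\gamma P)$ which exceed any fixed sufficiently large threshold. By Choi and Rafi \cite[Corollary D]{CR}, $\log\iota(\mathcal M,\gamma\mathcal M)$ is comparable in the same sense to the corresponding sum for $\mathcal M$ and $\gamma\mathcal M$, plus non-negative terms coming from annuli. The lemma follows.
\end{proof}

\begin{prop}\label{P:entropy}
If $f\in\Diff(\Sigma,\area)$ has zero topological entropy, then $\lambda_f=0$ almost everywhere.
\end{prop}

\begin{proof}
By Poincar\'e recurrence, for almost every $x$ there is a sequence of times $p\to\infty$ along which $f^p(x)$ tends to $x$ and lies in the same piece of the partition as $x$. Fix such an $x$ at which $\lambda_f$ is defined, and let $p$ run through this sequence. Then $\sigma(f^p(x))\to\sigma(x)$.

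Choose $k_p\in\mathcal D$ tending to the identity in the $C^\infty$-topology, with $k_p(f^p(x))=x$. The points $[k_p^{-1}h_x]$ lie over $f^p(x)$ and also tend to $\sigma(x)$. So they equal $\sigma(f^p(x))$ for large $p$, and then
$$\gamma(f^p,x)=[h_x^{-1}k_pf^ph_x].$$

Let $\alpha,\beta$ be smooth curves from the family $h_x(\mathcal M)$. Fix an annulus in $\hS\setminus x$ foliated by parallel copies of $\beta$. By the coarea formula, some copy meets $k_pf^p(\alpha)$ in at most $C_\beta\OP{length}(k_pf^p(\alpha))$ points, where $C_\beta$ depends only on the annulus. The maps $k_p$ are uniformly Lipschitz. Hence
$$\iota\big(\mathcal M,\gamma(f^p,x)\mathcal M\big)\leq C_x\sum_{\alpha\in h_x(\mathcal M)}\OP{length}(f^p(\alpha)),$$
with $C_x$ independent of $p$. By Yomdin's theorem \cite{Yom}, the exponential growth rate of the length of a smooth curve under a $C^\infty$-diffeomorphism is at most the topological entropy. So Lemma \ref{L:log} gives $\varphi(\gamma(f^p,x))=o(p)$ along our sequence, and $\lambda_f(x)=0$.
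\end{proof}

\subsection{Proof of Theorem \ref{T:average}}

The set $\Omega$ contains finitely many disjoint closed discs of total area greater than $\frac1{6r}$. Subdividing them, we find for every large $N$ disjoint smooth closed discs $\Delta_1,\ldots,\Delta_N\subset\Omega$, each of area $\frac1{6rN}$. Fix such an $N\geq\max(1,2g)$ and put $n=40rN$.

Let $\Phi:=\Phi_{X_n}$. By Theorem \ref{T:MCG} and \eqref{eq:defect},
\begin{equation}\label{eq:DPhi}
D_\Phi\leq64(2g+n-1)\leq2624\,rN.
\end{equation}
By Proposition \ref{P:entropy}, $\Phi$ vanishes on entropy-zero diffeomorphisms.

Since $\frac3{20}<\frac16$, the interior of each $\Delta_k$ contains a Venn pair $(a_k,b_k)$ whose three inner regions each have area greater than $\frac1{20rN}=\frac2n$. The outer region has area at least $\frac56$. Let $N(x)$ be the number of indices $k$ such that all four regions of $(a_k,b_k)$ contain a point of $x$. Then
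\begin{equation}\label{eq:prob}
\int_{X_n}N(x)\,d\mu\geq N\big(1-3(1-\tfrac2n)^n-6^{-n}\big)\geq0.59\,N.
\end{equation}

As in Ishida's argument \cite{Ish}, we use twists with thin supports. Let $Y\subset\bigcup_k\Delta_k$ be a compact regular neighborhood of $\bigcup_k(a_k\cup b_k)$. Its area will be chosen small, with $N$ and $n$ fixed.

For each $k$ take area-preserving coordinates in which $a_k$ is a round circle. Take a radial Hamiltonian whose flow gives the inner disc one full turn in time one, and which is cut off in a thin annulus around $a_k$ contained in $Y$. With the right direction of rotation, its time-one map is a positive Dehn twist supported in this annulus. Let $A$ be the product of these $N$ maps, and define $B$ in the same way from the curves $b_k$. Both $A$ and $B$ are autonomous and supported in $Y$. Put
$$u=A^3B^3A^3,\qquad v=B^3A^{-3},\qquad f=[u,v]=w(A,B).$$

Let $Z$ be the set of configurations with at least one point in $Y$. It is invariant under $A$ and $B$, and $\mu(Z)\leq n\area(Y)$. By Proposition \ref{P:entropy}, $\Phi_Z$ vanishes on the six factors of $f$ displayed in \eqref{eq:w}. So \eqref{eq:defect} gives $|\Phi_Z(f)|\leq10D\mu(Z)$.

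If $x\notin Z$, then $f(x)=x$ and $\gamma(f^p,x)=\gamma(f,x)^p$. Moreover, $\gamma(f,x)$ is the product of the $N$ commuting elements $w(t_{h_x^{-1}(a_k)},t_{h_x^{-1}(b_k)})$. By Theorem \ref{T:MCG}(3) we get $\lambda_f(x)=2N(x)$. Together with \eqref{eq:prob} this yields
$$\Phi(f)\geq2N\big(0.59-\mu(Z)\big)-10D\mu(Z).$$
Choose $Y$ so thin that $\area(Y)<\eta$ and the right-hand side is at least $N$. By \eqref{eq:DPhi}, the quasi-morphism $\Psi:=\Phi/(2624\,rN)$ has the required properties. \qed

\subsection{Proof of Theorem \ref{T:main}}

Both parts follow from a weighted statement.

\begin{prop}\label{P:weighted}
For every integer $r\geq1$ there is a homomorphism $T_r\colon\B Z^\infty\to\Ham(\Sigma)$ such that for all $d$
$$\frac{|d|_\infty}{3000\,r}\leq\|T_r(d)\|_{\Ent}\leq\|T_r(d)\|_{\Aut}\leq6\left\lceil\frac{|d|_\infty}r\right\rceil.$$
\end{prop}

\begin{proof}
By Moser's theorem, every smooth closed disc in the interior of $\Sigma$ is round in suitable area-preserving coordinates on a neighborhood. Hence each of its rotations is the restriction of an autonomous diffeomorphism. Let $R_0$ be an autonomous half-turn of a disc of area $\frac9{10}$. Choose a disc $\Delta$ of area $\frac25$ inside an open half of it, so that $R_0(\Delta)\cap\Delta=\emptyset$. Let $R$ be an autonomous diffeomorphism which rotates $\Delta$ through the angle $\frac{2\pi}{r+1}$, and let $\Omega\subset\Delta$ be an open sector of that angle. The sets $\Omega,R(\Omega),\ldots,R^r(\Omega)$ are pairwise disjoint, and $\area(\Omega)\geq\frac1{5r}$.

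\textbf{Step 1.} \emph{A product of $r$ commutators of Hamiltonian diffeomorphisms supported in $\Omega$ has autonomous norm at most $6$.}

This is the displacement argument of Burago, Ivanov and Polterovich \cite{BIP}. Let $c_i=[u_i,v_i]$ for $1\leq i\leq r$, and write $h^{(i)}=R^ihR^{-i}$. Put
$$P=\prod_{i=0}^{r-1}(c_{i+1}\cdots c_r)^{(i)},\qquad u=\prod_{i=1}^ru_i^{(i)},\qquad v=\prod_{i=1}^rv_i^{(i)}.$$
Computing in each sector separately, we find
$$[P,R]=c_1\cdots c_r\prod_{i=1}^r(c_i^{-1})^{(i)},\qquad[u,v]=\prod_{i=1}^rc_i^{(i)}.$$
The map $R_0u^{-1}R_0^{-1}$ commutes with $u$ and $v$, so $[u,v]=[[u,R_0],v]$. Hence
$$c_1\cdots c_r=[P,R]\cdot[[u,R_0],v].$$
This is a product of two conjugates of $R^{\pm1}$ and four conjugates of $R_0^{\pm1}$.

\textbf{Step 2.} \emph{A commuting sequence.}

We construct disjoint compact sets $Y_j\subset\Omega$, $j\geq1$, with $\area(Y_j)<2^{-j}/(30r)$. Given $Y_1,\ldots,Y_{j-1}$, their complement in $\Omega$ is open and has area greater than $\frac1{5r}-\frac1{30r}=\frac1{6r}$. Theorem \ref{T:average}, applied to this complement, provides the set $Y_j$, a commutator $f_j$ of two Hamiltonian diffeomorphisms supported in $Y_j$, and a homogeneous quasi-morphism $\Psi_j$. The latter vanishes on entropy-zero diffeomorphisms and satisfies
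$$D_{\Psi_j}\leq1,\qquad\Psi_j(f_j)\geq\frac1{2624\,r}.$$
The sets $Y_j$ are disjoint and $[u,v]^{-1}=[v,u]$. So the $f_j$ commute, and

\begin{itemize}
\item[$(*)$] every finite product $\prod_if_i^{\epsilon_i}$ with $\epsilon_i\in\{-1,0,1\}$ is a single commutator of Hamiltonian diffeomorphisms supported in $\Omega$.
\end{itemize}

\textbf{Step 3.} \emph{Passing to a subsequence.}

Put $a_{ji}=|\Psi_j(f_i)|$. Applying $\Psi_j$ to the products in $(*)$ with suitable signs, we obtain $\sum_ia_{ji}\leq1$ for every $j$. Let $\varepsilon=\frac1{2624r}-\frac1{3000r}$. We claim that after passing to a subsequence of the pairs $(f_j,\Psi_j)$,
\begin{equation}\label{eq:offdiag}
\sum_{i\neq j}a_{ji}<\varepsilon\qquad\text{for all }j.
\end{equation}
This is a case of Rosenthal's lemma \cite{Ros}, and we recall the proof. Choose an infinite set $J$ such that for each $i$ the numbers $a_{ji}$ converge to some $a_i$ as $j\to\infty$ in $J$. Then $\sum_ia_i\leq1$. After deleting finitely many elements of $J$, we have $\sum_{i\in J}a_i<\varepsilon/2$. Now choose $j_1<j_2<\cdots$ in $J$, taking each $j_k$ with $k\geq2$ so large that
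$$\sum_{l<k}a_{j_kj_l}<\frac\varepsilon2\qquad\text{and}\qquad\sum_{i\geq j_k}a_{j_{k-1}i}<\frac\varepsilon2.$$
After renumbering, this subsequence satisfies \eqref{eq:offdiag}.

\textbf{Step 4.} \emph{The estimates.}

Define $T_r(d):=\prod_if_i^{d_i}$. The vector $d$ is a sum of $|d|_\infty$ vectors with entries in $\{-1,0,1\}$. By $(*)$, the map $T_r(d)$ is a product of $|d|_\infty$ commutators of Hamiltonian diffeomorphisms supported in $\Omega$. Step 1 gives the upper bound.

For the lower bound choose $j$ with $|d_j|=|d|_\infty$. Since the $f_i$ commute, \eqref{eq:offdiag} gives
\begin{equation}\label{eq:lower}
|\Psi_j(T_r(d))|=\Big|\sum_id_i\Psi_j(f_i)\Big|\geq|d|_\infty\Big(\frac1{2624\,r}-\varepsilon\Big)=\frac{|d|_\infty}{3000\,r}.
\end{equation}
On the other hand, $|\Psi_j|\leq k$ on every product of $k$ entropy-zero elements of $\Diff(\Sigma,\area)$.
\end{proof}

For part \textbf{1} of the theorem take $T=T_1$. For part \textbf{2}, choose finitely many linear functionals $\ell_1,\ldots,\ell_k$ on $\B R^m$ with rational coefficients such that
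$$\tfrac12|d|\leq\max_j|\ell_j(d)|\leq|d|\qquad\text{for all }d\in\B R^m.$$
Any rational $\frac12$-net in the dual unit ball will do. Let $r$ be a common denominator of the coefficients, and put
$$T'(d):=T_r\big(r\ell_1(d),\ldots,r\ell_k(d),0,0,\ldots\big).$$
Proposition \ref{P:weighted} gives the lower bound $|d|/6000$ and the upper bound $6\lceil|d|\rceil\leq12|d|$. In both parts the lower bound implies injectivity. \qed

\subsection{Proof of Theorem \ref{T:universal}}

\textbf{1.} By Aharoni's theorem \cite{Aha}, with the constant of Kalton and Lancien \cite{KL}, every separable metric space embeds with distortion at most $2$ into the space $c_0$ of real null sequences. After rescaling, we get $G\colon M\to c_0$ with
$$2\rho(x,y)\leq|G(x)-G(y)|_\infty\leq4\rho(x,y).$$
Rounding each coordinate to a nearest integer gives a map $G'\colon M\to\B Z^\infty$ and changes distances by at most $1$. By Theorem \ref{T:main}, the map $F=T\circ G'$ has the required property.

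\textbf{2.} A space with a countable coarsely dense subset is quasi-isometric to that subset, so it embeds by part \textbf{1}.

For the converse we use a Baire category argument. With the $C^\infty$-topology, $\Ham(\Sigma)$ is a Polish group: it is the kernel of the continuous flux homomorphism on the identity component of $\Diff(\Sigma,\area)$. The ball $\mathcal B_k=\{f:\|f\|_{\Aut}\leq k\}$ is a continuous image of $C^\infty(\Sigma)^k$. So it is analytic and has the Baire property \cite[21.6]{Kec}. These balls cover the group, hence some $\mathcal B_k$ is not meager. By Pettis' theorem \cite[9.9]{Kec}, $\mathcal B_k^{-1}\mathcal B_k=\mathcal B_{2k}$ is a neighborhood of the identity.

Therefore the $\B d$-balls of radius $2k$ centered at a countable $C^\infty$-dense set cover $\Ham(\Sigma)$. Given a quasi-isometric embedding of a space $M$, pick one point in the preimage of each such ball whose preimage is non-empty. These points form a countable coarsely dense subset of $M$. \qed

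\section{Comparison with other bi-invariant metrics on $\Ham(\Sigma)$}

The homomorphism $T$ is also bi-Lipschitz for the commutator length $\cl$. Indeed, Step 4 writes $T(d)$ as a product of $|d|_\infty$ commutators. A homogeneous quasi-morphism of defect at most one is bounded by $2k$ on products of $k$ commutators. So \eqref{eq:lower} gives
$$\tfrac1{6000}\,|d|_\infty\leq\cl(T(d))\leq|d|_\infty.$$
Consequently the commutator subgroup of $\Ham(\Sigma)$, with the commutator length, also contains a quasi-isometric copy of every separable metric space. In contrast, the image of $T$ is supported in one disc of area $\frac25$. It is therefore bounded in the fragmentation metric defined by discs of that area.

For closed hyperbolic surfaces it is observed in \cite[Section 3]{Br} that the identity map between the Hofer metric and the autonomous metric is Lipschitz in neither direction. The Hofer metric is separable, however. So by Theorem \ref{T:universal} the Hamiltonian group of any closed symplectic manifold, with its Hofer metric, embeds quasi-isometrically as a metric space into $(\Ham(\Sigma),\B d_{\Aut})$.

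The same theorem gives a bi-Lipschitz map of $(\B Z^\infty,\ell^1)$ into $(\Ham(\Sigma),\B d_{\Aut})$. We do not know whether this map can be chosen to be a homomorphism. Our methods are two-dimensional, and do not address the question in \cite{Br} about the autonomous metric in higher dimensions.

\end{document}
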